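# THE CALOGERO-SUTHERLAND GROUND STATE DENSITY AT ARBITRARY COUPLING

Claude

*Autonomous unpublished manuscript*

> Baker and Forrester obtained the pointwise global limit of the ground state density of three Calogero-Sutherland systems when the coupling $\beta$ is a fixed even integer. We allow $\beta$ to be any positive number, depending in any way on the particle number $N$. In the Hermite case the semi-circle law holds pointwise if and only if $N\beta\to\infty$ and $\beta/\log N\to0$. Beyond the upper threshold the semi-circle is multiplied by a Jacobi theta function of nome $N^{-2/\beta}$, with peaks at the zeros of the Hermite polynomial. The same upper threshold and the same theta function are obtained in the Laguerre and Jacobi cases, and for every uniformly convex polynomial potential.

## 1 Introduction

The Calogero-Sutherland systems are one-dimensional quantum gases with an inverse square interaction of strength $\beta(\beta/2-1)$. In the three cases studied by Baker and Forrester [BF], a change of variables turns the squared ground state into the probability density

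$$P(y)=\frac1{Z}\prod_{i=1}^N w(y_i)\prod_{i<k}(y_k-y_i)^\beta,\qquad y_1<\dots<y_N,\quad y_i\in I.\tag{1.1}$$

We scale the variables so that the gas occupies a bounded region. The weights then satisfy $(\sigma w)'=-\beta N\tau w$ with the following data.

| case | $I$ | $w$ | $\sigma$ | $\tau$ |
|---|---|---|---|---|
| Hermite | $\mathbb R$ | $e^{-\beta Ny^2}$ | $1$ | $2y$ |
| Laguerre | $(0,\infty)$ | $y^ae^{-2\beta Ny}$ | $y$ | $2y-A$ |
| Jacobi | $(0,1)$ | $y^a(1-y)^b$ | $y(1-y)$ | $(A+B)y-A$ |
| polynomial | $\mathbb R$ | $e^{-\beta NV(y)}$ | $1$ | $V'(y)$ |

Here $a,b>-1$, $A:=(a+1)/\beta N$ and $B:=(b+1)/\beta N$. We call the first three cases *classical*. In the fourth, $V$ is a fixed non-constant real polynomial of even degree with positive leading coefficient. The numbers $\beta,a,b$ may depend on $N$. Except in Corollary 5.2, we assume

$$N\beta\to\infty,\qquad A\to A_\infty<\infty,\qquad B\to B_\infty<\infty .\tag{1.2}$$

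Let $\rho$ be the particle density, so that $\int\rho=N$. The electrostatic prediction for $\rho/N$ is

$$\varrho(x)=\frac{1}{\pi\sigma(x)}\sqrt{\big(\sigma(x)\ell_\infty(x)-\tau_\infty(x)^2\big)_+},\qquad\tau_\infty:=\lim\tau .\tag{1.3}$$

In the Hermite and Laguerre cases $\ell_\infty=4$, and in the Jacobi case $\ell_\infty=1+2A_\infty+2B_\infty$. These give the semi-circle, Marchenko-Pastur and Wachter laws; the limits in [BF] have $A_\infty=B_\infty=0$. In the polynomial case $\varrho$ is the equilibrium density of $V$, and $\ell_\infty$ is given in Section 2. The *bulk* is the open set $\{x\in I:\varrho(x)>0\}$.

The proof in [BF] that $\rho/N\to\varrho$ at each point of the bulk uses a $\beta$-fold integral, so it requires $\beta$ to be fixed and even. Our purpose is to find all the couplings for which this limit holds, and to find what replaces it at stronger coupling. Under (1.2), in the classical cases and for $V''>0$, we prove that

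$$\rho/N\to\varrho\ \text{ pointwise in the bulk}\quad\Longleftrightarrow\quad\beta/\log N\to0 .\tag{1.4}$$

The implication from right to left holds for every $V$, including those whose support has several intervals.

To describe the other regime, put

$$v:=\frac{\log N}{\pi^2\beta},\qquad q:=e^{-2\pi^2v}=N^{-2/\beta},$$

$$\vartheta(s;q):=1+2\sum_{k\ge1}q^{k^2}\cos2\pi ks=\sum_{j\in\mathbb Z}\frac{e^{-(s-j)^2/2v}}{\sqrt{2\pi v}} .\tag{1.5}$$

In the same cases as (1.4) we obtain, locally uniformly in the bulk,

$$\frac{\rho(x)}{N\varrho(x)}=\vartheta\big(\Phi_N(x);N^{-2/\beta}\big)+o\big(1+v^{-1/2}\big).\tag{1.6}$$

In the classical cases the phase $\Phi_N$ takes the value $j$ at the $j$-th zero of a classical polynomial.

Section 2 derives a Riccati equation and a local law valid under (1.2) alone. Section 3 treats $\beta=o(\log N)$. In Section 4 we express the displacement of one particle exactly in terms of the forces on all the particles, and deduce a local limit theorem which is uniform as $\beta\to\infty$. The results (1.4) and (1.6) are stated in full and proved in Section 5. Earlier work and the sources of our methods are discussed in Section 6. The Appendix proves a deterministic estimate needed in Section 4.

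## 2 The Riccati equation

Throughout, $N$ is large and may be restricted to a subsequence. Constants $c,C>0$ are independent of $N$, $\beta$ and the configuration. We write $\|\cdot\|$ for the norm of $L^2(P)$, and put $\sigma_i:=\sigma(y_i)$ and $\partial_i:=\partial/\partial y_i$.

### 2.1 Forces and classical polynomials

Define the forces

$$F_i:=\sum_{k\ne i}\frac{\sigma_i}{y_i-y_k}-N\tau(y_i),$$

so that $\partial_i(\sigma_iP)=\beta F_iP$. The function $F_iP$ is integrable, $P$ vanishes at collisions, and $\sigma w$ vanishes at the finite ends of $I$. Integration by parts therefore gives

$$\mathbb E\sum_i\big(\beta F_iu_i+\sigma_i\partial_iu_i\big)=0.\tag{2.1}$$

This holds whenever the $u_i$ are $C^1$ in the open chamber, and the $u_i$ and $\sum_i\sigma_i\partial_iu_i$ are bounded by polynomials.

For $z=x+i\eta$ with $\eta>0$, let $r_i:=1/(z-y_i)$, $G:=\sum_ir_i$ and $g:=G/N$. We will often use

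$$\operatorname{Im}g<0,\qquad\sum_i|r_i|^2=\frac{N|\operatorname{Im}g|}{\eta},\qquad|g'|\le\frac{|g|}\eta .\tag{2.2}$$

Since $\sigma$ is at most quadratic, $\sigma_ir_i=\sigma(z)r_i-\sigma'(z)+\frac12\sigma''(z-y_i)$. Inserting this in $R:=\sum_iF_ir_i$ and symmetrizing the double sum gives

$$\sigma(G^2+G')-2N\tau G+N^2\ell=2R,\qquad \ell(z):=\frac2N\sum_i\frac{\tau(z)-\tau(y_i)}{z-y_i}-\frac{N-1}{2N}\sigma''.\tag{2.3}$$

In the classical cases $\ell$ is a non-random constant tending to $\ell_\infty$. With $R=0$ and $G=p'/p$, (2.3) is the differential equation of

$$H_N(\sqrt{2N}\,y),\qquad L_N^{2NA-1}(4Ny),\qquad P_N^{(2NB-1,\,2NA-1)}(2y-1)\tag{2.4}$$

respectively. We denote the zeros of these polynomials by $\xi_1<\dots<\xi_N$. All the forces vanish at $y=\xi$, which is Stieltjes' relation [Sz, §6.7]. In the polynomial case we instead put $\xi_j:=\mathbb Ey_j$.

For the polynomial case we use two known facts. If $N\beta\to\infty$, the measure $N^{-1}\sum\delta_{y_i}$ converges weakly in probability to the unique minimizer of $\int V\,d\mu-\frac12\iint\log|x-y|\,d\mu\,d\mu$ [DLR]. This minimizer has the density (1.3) with

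$$\ell_\infty(z)=2\int\frac{V'(z)-V'(y)}{z-y}\varrho(y)\,dy$$

[DKM]. Moreover (2.1) with $u_i=y_i^{2m-1}$ gives

$$N\,\mathbb E\sum_iV'(y_i)y_i^{2m-1}\le(2m-1)\Big(\frac{N-1}2+\frac1\beta\Big)\mathbb E\sum_iy_i^{2m-2}.\tag{2.5}$$

As $yV'(y)\ge cy^2-C$, induction shows that each moment $N^{-1}\mathbb E\sum y_i^{2m}$ is bounded. Hence $\|\ell(z)-\ell_\infty(z)\|\to0$ locally uniformly in $z$.

### 2.2 A local law

Fix a point $x_0$ of the bulk. Near $x_0$ the roots of $\sigma X^2-2\tau_\infty X+\ell_\infty$ are

$$g_\pm=\tau_\infty/\sigma\pm D,$$

where $D$ is holomorphic and equals $i\pi\varrho$ on the real axis. For $\eta>0$, $g_-$ is the Stieltjes transform of $\varrho$.

Choose $\varepsilon\in(0,\frac12)$ so small that, on the square $|x-x_0|,|\eta|\le5\varepsilon$, $D$ is holomorphic, $\sigma\neq0$, and both $|D-D(x_0)|$ and $|\operatorname{Im}(\tau_\infty/\sigma)|$ are at most $|D(x_0)|/10$. In particular $\operatorname{Im}g_+\ge c$ there. Write $J_r:=[x_0-r\varepsilon,x_0+r\varepsilon]$.

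Put $Q:=R+\beta^{-1}\sum_i\sigma_ir_i^2$. By (2.3), $Q$ is a smooth function of the configuration. Taking $u_i=r_i\Psi$ in (2.1) gives

$$\beta\,\mathbb E\,Q(z)\Psi=-\mathbb E\sum_i\sigma_ir_i\,\partial_i\Psi .\tag{2.6}$$

**Lemma 2.1** *Let $z=x+i\eta$ and $z'=x+i\eta'$, with $x\in J_2$ and $1/N\le\eta\le\eta'\le2\varepsilon$. Then*

$$\big|\mathbb E\,Q(z)\overline{Q(z')}\big|\le\frac{CN^2}{\beta\,\eta^{1/2}\eta'^{3/2}}\Big(1+\frac1{\beta N\eta'}\Big)\big(1+\|g(z)\|^2+\|g(z')\|^2\big).$$

*Proof* From (2.3),

$$\partial_iQ=\sigma(z)(Gr_i^2-r_i^3)-N\tau(z)r_i^2+\tfrac12N^2\partial_i\ell+\beta^{-1}\big(\sigma'(y_i)r_i^2+2\sigma_ir_i^3\big).$$

In every case $\sigma'(y_i)$ is bounded and $\sigma_i|r_i|\le C(1+|r_i|)$. The quantity $\Omega:=N\sum_i|\partial_i\ell(z')|^2$ vanishes in the classical cases, and has bounded mean in the polynomial case by (2.5). Using (2.2) we obtain

$$\Big(\sum_i\sigma_i^2|r_i(z)|^2\Big)^{1/2}\le CN^{1/2}\eta^{-1/2}(1+|g(z)|)^{1/2},$$

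$$\Big(\sum_i|\partial_iQ(z')|^2\Big)^{1/2}\le CN^{3/2}\Big[\Big(1+|g(z')|+\frac1{\beta N\eta'}\Big)\frac{|g(z')|^{1/2}}{\eta'^{3/2}}+\Omega^{1/2}\Big].$$

Now take $\Psi=\overline{Q(z')}$ in (2.6) and apply the Cauchy-Schwarz and Young inequalities. ∎

**Proposition 2.1** *There is a constant $K_0\geq 1$ such that, uniformly for $x\in J_2$ and $K_0/N\le\eta\le\varepsilon$,*

$$\|g(z)-g_-(z)\|\le C(N\eta)^{-1/2}+o(1).$$

*Proof* Let $\Delta:=g-g_-$. Since $\sum_i\sigma_ir_i^2=\frac12N\sigma''-(\sigma G)'$, equation (2.3) can be written

$$\Delta\,(g-g_+)-\frac{2-\beta}{\beta N}\,g'=\mathcal E,\tag{2.7}$$

$$\sigma\mathcal E:=\frac{2Q}{N^2}+\frac{2\sigma'g-\sigma''}{\beta N}+2(\tau-\tau_\infty)g-(\ell-\ell_\infty).$$

By Lemma 2.1 and (1.2) there is a sequence $\delta_N\to0$ such that, for $1/N\le\eta\le2\varepsilon$,

$$\|\mathcal E\|\le C\lambda(\eta)(1+\|\Delta\|),\qquad\lambda(\eta):=\frac1{\sqrt\beta N\eta}+\frac1{\beta(N\eta)^{3/2}}+\delta_N .$$

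Suppose first that $\beta\ge1$. We have $|g-g_+|\ge c$, so (2.2) and (2.7) give

$$\|\Delta\|\le C\big((N\eta)^{-1}+\delta_N\big)(1+\|\Delta\|).$$

For large $K_0$ this proves the assertion.

Now suppose that $\beta<1$, and put $\omega:=\beta N/(2-\beta)$. Along a vertical line (2.7) reads

$$\partial_\eta\Delta=i\omega(g-g_+)\Delta-i\omega\mathcal E-ig_-' .$$

For every configuration the coefficient of $\Delta$ has real part at least $c\omega$. Also $|\Delta|\le C$ at height $2\varepsilon$. Integrating downwards gives

$$|\Delta(x+i\eta)|\le Ce^{-c\omega(2\varepsilon-\eta)}+\int_\eta^{2\varepsilon}e^{-c\omega(t-\eta)}\big(\omega|\mathcal E(x+it)|+C\big)\,dt .\tag{2.8}$$

Applying the Cauchy-Schwarz inequality to the first term of $\lambda$ and integrating the others directly, we find

$$\omega\int_\eta^\infty e^{-c\omega(t-\eta)}\lambda(t)\,dt\le C\big((N\eta)^{-1/2}+\delta_N\big).$$

Let $m$ be the supremum of $\|\Delta\|$ over $K_0/N\le\eta\le2\varepsilon$, which is finite. Then (2.8) gives $m\le C+C(K_0^{-1/2}+\delta_N)(1+m)$, so $m\le C$ for large $K_0$. Inserting this in (2.8) proves the assertion for $\eta\le\varepsilon$, because $\omega\to\infty$. ∎

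In particular the Stieltjes transforms converge on an open set, so $N^{-1}\sum\delta_{y_i}\to\varrho$ weakly in probability in all four cases. Define quantiles by $\int_{-\infty}^{\gamma_j}\varrho=j/N$. For indices with $\gamma_j\in J_1$ it follows that

$$y_j-\gamma_j\to0\quad\text{in probability}.\tag{2.9}$$

In the classical cases also $\xi_j-\gamma_j\to0$. Indeed, at $y=\xi$, equation (2.3) with $R=0$ gives $\Delta\,(g-g_+)\to0$ at fixed $z$, and the same argument applies.

## 3 Couplings below $\log N$

Proposition 2.1 determines the average of $\rho$ over many interparticle spacings. To obtain its value at a point we must rule out oscillation on the scale of one spacing. We do this with a translation near $x$ that is switched off logarithmically slowly, as in the Mermin-Wagner argument.

**Proposition 3.1** *In all four cases, if $\beta/\log N\to0$ then $\rho/N\to\varrho$ uniformly on compact subsets of the bulk.*

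*Proof* It suffices to obtain estimates uniform in $x\in J_1$. Put

$$\eta_*:=\frac{K_0}{N\min(1,\beta)},\qquad\Lambda:=\log\frac\varepsilon{\eta_*}.$$

The hypothesis and (1.2) imply $\Lambda\to\infty$ and $\beta/\Lambda\to0$. Define

$$\zeta(y):=\frac i\Lambda\int_{\eta_*}^\varepsilon\frac{d\eta}{x+i\eta-y},\qquad\mathcal Z:=\frac{i\beta}\Lambda\int_{\eta_*}^\varepsilon Q(x+i\eta)\,d\eta .$$

Then $\zeta(x)=1$ and $|\zeta'|\le N/\Lambda$. By Lemma 2.1 and Proposition 2.1,

$$\|\mathcal Z\|^2\le\frac{C\beta N^2}{\Lambda^2}\int_{\eta_*}^\varepsilon\frac{d\eta'}{\eta'^{3/2}}\int_0^{\eta'}\frac{d\eta}{\eta^{1/2}}\le\frac{C\beta N^2}\Lambda=o(N^2).\tag{3.1}$$

Fix $K\ge K_0$. Let $S:=[x-K^2/N,\,x+K^2/N]$ and let $n_S$ be the number of particles in $S$. By (2.2), $n_S\le2K^2|g(x+iK^2/N)|$, so $\|n_S\|\le CK^2$. For $\varphi\in C^1_c(S)$, take $\Psi=\sum_k\varphi(y_k)$ in (2.6) and integrate over $\eta$. This gives

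$$\Big|\int\sigma\zeta\rho\,\varphi'\,dy\Big|=\Big|\mathbb E\,\mathcal Z\sum_k\varphi(y_k)\Big|\le\|\mathcal Z\|\,\|n_S\|\sup|\varphi| .$$

Hence the continuous function $\sigma\zeta\rho$ varies by $o(N)$ on $S$. There $\sigma\zeta=\sigma(x)+o(1)$, and $\min_S\rho\le\mathbb En_S/|S|\le CN$. It follows that

$$\rho(x)\le CN,\qquad\sup_{y\in S}|\rho(y)-\rho(x)|=o(N).\tag{3.2}$$

Let $\mathcal P_\eta(s):=\eta/(\pi(s^2+\eta^2))$. By Proposition 2.1,

$$\frac1N\int\mathcal P_{K/N}(x-y)\rho(y)\,dy=-\frac1\pi\operatorname{Im}\mathbb E\,g(x+iK/N)=\varrho(x)+O(K^{-1/2})+o(1).$$

Outside $S$ we have $\mathcal P_{K/N}\le(2/K)\mathcal P_{K^2/N}$, so that region contributes $O(1/K)$ to the left side. By (3.2), $S$ contributes $\rho(x)/N+O(1/K)+o(1)$. Let $N\to\infty$ and then $K\to\infty$. ∎

## 4 The position of a single particle

In this section $\beta\ge\beta_0$ for a fixed $\beta_0>0$, on which constants may depend. There is no upper bound on $\beta$. In the polynomial case we assume $V''>0$ on $\mathbb R$. Put $\bar\ell:=\mathbb E\ell$. Let $T:=\infty$ in the classical cases and $T:=\varepsilon$ in the polynomial case.

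### 4.1 A second solution

The zeros of a classical polynomial can be located from the phase of a second, complex, solution of its differential equation. We first construct the logarithmic derivative of such a solution.

**Lemma 4.1** *There is a non-random function $H=Nh$, holomorphic on a fixed neighbourhood of $\{x\in J_1,\ 0\le\eta\le T\}$, such that*

$$\sigma(H^2+H')-2N\tau H+N^2\bar\ell=0,\tag{4.1}$$

*and $h\to g_+$ uniformly near $\{x\in J_1,\ 0\le\eta\le\varepsilon\}$. In the classical cases, for every configuration,*

$$\operatorname{Im}H>0,\qquad|\sigma(H-G)|\ge cN\eta\qquad(x\in J_{3/2},\ \eta\ge\varepsilon/2).\tag{4.2}$$

*Proof* Let $\hat D:=(\tau^2-\sigma\bar\ell)^{1/2}/\sigma$, with the branch tending to $D$, and let $\hat g:=\tau/\sigma+\hat D$. With $h=\hat g+e$, equation (4.1) becomes $e'+2N\hat De=-\hat g'-Ne^2$. It is enough to solve

$$e(z)=\int_z^{z_*}\exp\Big(2N\int_z^s\hat D\Big)\big(\hat g'(s)+Ne(s)^2\big)\,ds.\tag{4.3}$$

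In the polynomial case we work in the open triangle with apex $z_*=x_0+5i\varepsilon$ and base $J_3-i\varepsilon$, and integrate along straight segments. By the choice of $\varepsilon$, the exponential has modulus at most $e^{-cN|s-z|}$. For a suitable $C_1$, the right side of (4.3) is therefore a contraction on the holomorphic functions with $|e|\le C_1/N$.

In the classical cases we work in the half-strip $|x-x_0|<2\varepsilon$, $\eta>-\varepsilon$, and integrate vertically to $z_*=i\infty$. Here

$$\hat D=\frac{\kappa\sqrt{(z-e_-)(z-e_+)}}{\sigma(z)},$$

where $\kappa>0$ and $e_-<e_+$ lie in $\bar I$. These parameters converge to limits with the same properties. Adding the arguments of the factors shows that $\operatorname{Im}\hat D>0$ for $\eta>0$. Also $\operatorname{Im}(\tau/\sigma)\ge0$ there, since $\tau/\sigma$ equals $2z$, $2-A/z$ and $B/(1-z)-A/z$ in the three cases. At infinity $\hat D$ equals respectively

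$$2z+O(z^{-1}),\qquad2-\frac{e_-+e_+}z+O(z^{-2}),\qquad-\frac\kappa z+O(z^{-2}).$$

Thus on the half-strip

$$\operatorname{Im}\hat D\ge\frac c{1+\eta},\qquad|\hat g'|\le\frac{C\operatorname{Im}\hat D}{1+\eta}.$$

Along a vertical line,

$$\int_\eta^\infty\exp\Big(-2N\int_\eta^t\operatorname{Im}\hat D\Big)\operatorname{Im}\hat D\,dt\le\frac1{2N}.$$

It follows that (4.3) is a contraction, in the norm $\sup(1+\eta)|e|$, on the holomorphic functions with $|e|\le C_1/(N(1+\eta))$.

Consequently $\operatorname{Im}(h-g)\ge\operatorname{Im}h\ge\frac12\operatorname{Im}\hat D$ for $\eta>0$. This proves (4.2) in the Hermite and Jacobi cases, and in the Laguerre case for bounded $\eta$. For large $\eta$ in the Laguerre case, use $h=4+O(1/\eta)$ and $|g|\le1/\eta$. ∎

### 4.2 An exact formula for the displacement

Fix an index $j$. For configurations with $y_j\in J_1$ define

$$u_i:=\frac2\pi\operatorname{Re}\int_0^T\frac{r_i}{\sigma(H-G)}\bigg|_{z=y_j+i\eta}d\eta .\tag{4.4}$$

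The denominator cannot vanish, since $\operatorname{Im}H>0>\operatorname{Im}G$. In the Appendix we show that the $u_i$ are $C^1$ and that, for every such configuration,

$$|u_i|\le\frac{C\log N}N,\qquad\Big|\sum_i\sigma_i\partial_iu_i\Big|\le C.\tag{4.5}$$

**Proposition 4.1** *There is a non-random function $\Phi$ on $J_1$, independent of $j$, such that $\Phi'/N\to\varrho$ uniformly and*

$$\Phi(y_j)-j=\sum_iF_iu_i+Y\qquad\text{whenever }y_j\in J_1 .\tag{4.6}$$

*In the classical cases $Y=0$. In the polynomial case $\|Y\mathbf 1_{y_j\in J_1}\|\le C\beta^{-1/2}$.*

*Proof* Subtracting (2.3) from (4.1) gives

$$G+\frac{(H-G)'}{H-G}+H-\frac{2N\tau}\sigma=\frac{N^2(\ell-\bar\ell)-2R}{\sigma(H-G)} .\tag{4.7}$$

The left side has a primitive with imaginary part

$$\Theta(z):=\sum_i\arg(z-y_i)+\arg(H-G)+\operatorname{Im}\int_{x_0}^z\Big(H-\frac{2N\tau}\sigma\Big),$$

where all arguments lie in $(0,\pi)$. As $z$ descends vertically to $y_j$ we have $H-G\sim i/\eta$. Therefore

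$$\Theta(y_j+i0)=\pi(N+1-j)+\int_{x_0}^{y_j}\operatorname{Im}H .$$

Write $\bar\Theta(z):=\mathbb E\,\Theta(z)$ and define

$$\Phi(x):=N+1+\frac1\pi\int_{x_0}^x\operatorname{Im}H-\frac1\pi\bar\Theta(x+iT).$$

Integrating (4.7) from $y_j$ to $y_j+iT$ and taking imaginary parts gives (4.6), with

$$\pi Y=(\Theta-\bar\Theta)(y_j+iT)-\operatorname{Re}\int_0^T\frac{N^2(\ell-\bar\ell)}{\sigma(H-G)}\bigg|_{z=y_j+i\eta}d\eta .$$

In the classical cases $\ell=\bar\ell$, and by (4.2) the right side of (4.7) is $O(\eta^{-2})$. So $\Theta(x+i\infty)$ exists and does not depend on $x$. Nor does it depend on the configuration: $\sum\arg(z-y_i)\to N\pi/2$, and two choices of $G$ differ by $O(\eta^{-2})$ while $|H-G|\ge cN/\eta$. Thus $Y=0$ and $\Phi'=\operatorname{Im}H/\pi$.

In the polynomial case the left side of (4.7) has mean $o(N)$ on $J_1+i\varepsilon$. This follows from Proposition 2.1, Lemma 4.1 and $g_++g_-=2\tau/\sigma$. Hence again $\Phi'/N\to\varrho$.

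The Hessian of $-\log P$ is at least $c\beta N$, so the Brascamp-Lieb inequality [BL] gives

$$\operatorname{Var}\Psi\le\frac C{\beta N}\,\mathbb E\sum_i|\partial_i\Psi|^2 .$$

Apply this to $\Psi=\sum_i\log(z-y_i)+\log(H-G)$ for $z$ near $J_1+i\varepsilon$, where $|\partial_i\Psi|\le C$. Apply it also to $\Psi=N\ell(z)$ for bounded $z$, using (2.5). Both variances are at most $C/\beta$. Both functions are holomorphic in $z$, so by the mean value property the suprema of $|\Psi-\mathbb E\Psi|$ over the relevant compact sets have norm at most $C\beta^{-1/2}$. Since $|H-G|\ge cN$, the bound on $Y$ follows. ∎

### 4.3 Consequences of the exact formula

Let $f_j$ be the probability density of $y_j$, and let $\phi$ be the standard normal density.

**Proposition 4.2** *Uniformly over indices with $\gamma_j\in J_{1/2}$ and over $x\in J_1$,*

$$f_j(x)=\frac{N\varrho(x)}{\sqrt v}\Big(\phi(s)+o(1)e^{-|s|}\Big),\qquad s:=\frac{\Phi(x)-j}{\sqrt v}.\tag{4.8}$$

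*For the same indices,*

$$\Phi(\xi_j)=j+o(\sqrt v),\qquad\Pr\big(|y_j-\gamma_j|>\varepsilon/16\big)\le Ce^{-cN/\sqrt v}.\tag{4.9}$$

*Proof* It suffices to consider an arbitrary sequence $j=j(N)$ of such indices. Extend $\Phi$ linearly to an increasing $C^1$ function on $\mathbb R$. Put $x_j:=\Phi^{-1}(j)$ and $X:=(\Phi(y_j)-j)/\sqrt v$. We first show that $X$ is asymptotically standard normal.

For a $C^1$ function $\psi$ supported in the interior of $J_1$, apply (2.1) to the functions $u_i\psi(y_j)$. By (4.6) the result is

$$\mathbb E\,X\psi(y_j)=\mathbb E\,W\psi(y_j)+\mathbb E\,U\,\frac{\sqrt v\,\psi'(y_j)}{\Phi'(y_j)},\tag{4.10}$$

where

$$W:=\frac1{\sqrt v}\Big(Y-\frac1\beta\sum_i\sigma_i\partial_iu_i\Big),\qquad U:=-\frac{\pi^2\sigma_ju_j\Phi'(y_j)}{\log N}.$$

Set $W=U=0$ when $y_j\notin J_1$. By (4.5) and Proposition 4.1,

$$|U|\le C,\qquad\|W\|\le C/\sqrt{\log N}.$$

Take a smooth cut-off $\chi$ supported inside $J_1$ and equal to $1$ on $J_{3/4}$. The choice $\psi=X\chi^2$ in (4.10) gives $\|X\chi\|^2\le C+C\|X\chi\|$. Together with (2.9), this shows that $X$ is tight. Hence $N(y_j-x_j)/\sqrt v$ is tight, and $x_j-\gamma_j\to0$.

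Next we show that $U\to1$ in probability. Since $r_j=1/i\eta$ in (4.4),

$$u_j=\frac2{\pi N}\int_0^T\operatorname{Im}\frac1{\sigma(h-g)}\bigg|_{z=y_j+i\eta}\frac{d\eta}\eta .$$

By (A.1) and (4.2), the heights outside $[(\log N)/N,\,1/\log N]$ contribute $O(N^{-1}\log\log N)$. Inside this range $|y_j-x_j|/\eta\to0$ in probability, because $v\le C\log N$. When this ratio is at most $\frac12$, (2.2) gives

$$|g(y_j+i\eta)-g(x_j+i\eta)|\le\frac{2|y_j-x_j|}\eta\,|g(x_j+i\eta)| .$$

Now apply Proposition 2.1 at the non-random point $x_j+i\eta$. It shows that the value of $\sigma(h-g)$ at $y_j+i\eta$ differs from $2\pi i\,\sigma(x_j)\varrho(x_j)$ by a quantity tending to $0$ in probability, uniformly in this range of $\eta$. The reciprocals are bounded, so their difference tends to $0$ in mean. Therefore

$$\frac{Nu_j}{\log N}+\frac1{\pi^2\sigma(x_j)\varrho(x_j)}\to0$$

in probability, which gives $U\to1$.

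Taking $\psi=\varphi(X)$ with $\varphi\in C_c^1(\mathbb R)$ in (4.10), we obtain $\mathbb E[X\varphi(X)-\varphi'(X)]\to0$. Every limit law $\mu$ of $X$ thus satisfies $\mu'=-s\mu$ in the sense of distributions, and so is standard normal.

To pass to densities we use the variable $t=\int dy/\sigma(y)$. Thus $t=y$, $\log y$ or $\log(y/(1-y))$. The joint density of the $t_i$ is proportional to $\prod_i\sigma_iw(y_i)\prod_{i<k}(y_k-y_i)^\beta$, and it is log-concave. Indeed $\log(\sigma w)$ has the decreasing $t$-derivative $-\beta N\tau(y)$, while $y_k-y_i$ equals

$$t_k-t_i,\qquad e^{t_k}(1-e^{t_i-t_k})\qquad\text{or}\qquad y_k(1-y_i)(1-e^{t_i-t_k}),$$

each a product of log-concave factors. Marginals of log-concave densities are log-concave (Prékopa's theorem; see [BL]). Hence

$$\tilde X:=N\varrho(x_j)\sigma(x_j)\,\frac{t(y_j)-t(x_j)}{\sqrt v}$$

has a log-concave density $\tilde f$. Since $\tilde X-X\to0$ in probability, $\tilde X$ is asymptotically standard normal.

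By [CS, Proposition 2], log-concave densities converging in distribution to $\phi$ satisfy

$$\sup_s\,e^{k|s|}\,|\tilde f(s)-\phi(s)|\to0\qquad\text{for every }k>0 .\tag{4.11}$$

Regarded as functions of $y_j\in J_1$, the ratios $\tilde X/X$ and $(\sqrt v/N\varrho)\,d\tilde X/dy_j$ are bounded above and below. Both tend to $1$ where $X$ stays bounded. So (4.11), with $k$ large, gives (4.8). It also gives the probability bound in (4.9).

It remains to prove the first part of (4.9). In the classical cases $\xi_j\in J_1$, and (4.6) at the configuration $y=\xi$ gives $\Phi(\xi_j)=j$ exactly. In the polynomial case $t=y$, and (4.11) gives $\mathbb E\tilde X\to0$. This says that $\xi_j-x_j=o(\sqrt v/N)$. ∎

## 5 Applications

In this section we consider the three classical cases, and the polynomial case with $V''>0$.

### 5.1 The density at and beyond the threshold

Let $\Phi_N$ be the piecewise linear function with $\Phi_N(\xi_j)=j$. Recall that the $\xi_j$ are the zeros of (2.4) in the classical cases and the mean positions in the polynomial case.

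**Proposition 5.1** *Suppose that $\liminf\beta/\log N>0$. Then, uniformly on compact subsets of the bulk,*

$$\frac{\rho(x)}{N\varrho(x)}=\vartheta\big(\Phi_N(x);N^{-2/\beta}\big)+\frac{o(1)}{\sqrt v}\exp\Big(-\frac{\operatorname{dist}(\Phi_N(x),\mathbb Z)}{2\sqrt v}\Big).\tag{5.1}$$

*Proof* Here $v$ is bounded. It suffices to treat $x\in J_{1/4}$. We have $\rho=\sum_jf_j$. Let $j_-\le j\le j_+$ be the indices with $\gamma_j\in J_{1/2}$.

By (4.9), $\Phi(\xi_{j+1})-\Phi(\xi_j)=1+o(1)$ for $j_-\le j<j_+$. On $[\xi_{j_-},\xi_{j_+}]$, which contains $J_{1/4}$, we thus have

$$\Phi_N'=(1+o(1))\Phi'=(1+o(1))N\varrho .\tag{5.2}$$

Consequently $s_j:=(\Phi_N(x)-j)/\sqrt v$ equals $(1+o(1))s+o(1)$, with $s$ as in (4.8). For $j_-\le j\le j_+$ this gives

$$f_j(x)=\frac{N\varrho(x)}{\sqrt v}\Big(\phi(s_j)+o(1)e^{-|s_j|/2}\Big).\tag{5.3}$$

For $j>j_+$, the ordering of the particles and (4.9) give

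$$\Pr\big(y_j\le x_0+\tfrac38\varepsilon\big)\le\Pr\big(y_{j_+}\le x_0+\tfrac38\varepsilon\big)\le Ce^{-cN/\sqrt v}.$$

If $f$ is a log-concave density, its tail $\mathcal S(t):=\int_t^\infty f$ is log-concave, so $f/\mathcal S$ is non-decreasing. Hence $f(t)\le-d^{-1}\log\mathcal S(t+d)$ for $d>0$. Applying this to the density of $t(y_j)$ gives $f_j(x)\le Ce^{-cN/\sqrt v}$. The indices $j<j_-$ are treated in the same way.

These indices therefore contribute $O(Ne^{-cN/\sqrt v})$ to $\rho(x)$, which is within the error in (5.1). The same is true of the Gaussians $\phi(s_j)$ with $j\in\mathbb Z\setminus[j_-,j_+]$. Summing (5.3) and using (1.5) gives (5.1). ∎

Since $\vartheta\to1$ uniformly as $q\to0$, Propositions 3.1 and 5.1, applied along subsequences, give (1.6).

### 5.2 The criterion for the global limit

The failure of the global limit can be measured by a single function, the same for all the systems considered here.

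**Proposition 5.2** *If $N^{-2/\beta}\to q_0\in[0,1]$, then*

$$\lim_{N\to\infty}\int_I\Big|\frac\rho N-\varrho\Big|\,dx=\begin{cases}\displaystyle\int_0^1|\vartheta(s;q_0)-1|\,ds,&q_0<1,\\[2mm]2,&q_0=1.\end{cases}$$

*This limit is at least $q_0$.*

*Proof* Both densities have mass one, so the integral on the left equals $2\int(\varrho-\rho/N)_+$. The last integrand is at most $\varrho$, so it is enough to find its limiting integral over each compact interval $S$ in the bulk. For $q_0=0$ this limit is zero by Proposition 3.1.

For $q_0>0$ use (5.1), and change variables to $s=\Phi_N(x)$ by means of (5.2). The error term has integral $o(1)$. Periodicity of $\vartheta$ then gives

$$\int_S\Big(\varrho-\frac\rho N\Big)_+dx=\int_S\varrho\,dx\int_0^1\big(1-\vartheta(s;q)\big)_+ds+o(1).$$

For $q_0<1$ the last integral tends to $\frac12\int_0^1|\vartheta(s;q_0)-1|\,ds$. For $q_0=1$ it tends to $1$, because $\vartheta\to0$ away from the integers. The lower bound follows from $\int_0^1(\vartheta(s;q)-1)\cos2\pi s\,ds=q$. ∎

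**Corollary 5.1** *Under (1.2) the following are equivalent:*

1. $\beta/\log N\to0$;
2. $\rho/N\to\varrho$ *uniformly on compact subsets of the bulk;*
3. $\rho/N\to\varrho$ *at every point of the bulk;*
4. $\rho/N\to\varrho$ *in* $L^1(I)$.

*Proof* Proposition 3.1 shows that 1 implies 2, and 2 clearly implies 3. Dominated convergence applied to $(\varrho-\rho/N)_+$ shows that 3 implies 4. If 1 fails, then $N^{-2/\beta}\to q_0>0$ along a subsequence, and 4 fails by Proposition 5.2. ∎

### 5.3 The Hermite case

Here the assumption $N\beta\to\infty$ is itself necessary, so the classification is complete.

**Corollary 5.2** *In the Hermite case, let $\beta=\beta(N)$ be any positive sequence. Then*

$$\lim_{N\to\infty}\frac{\rho(x)}N=\frac2\pi\sqrt{1-x^2}\qquad\text{for all }|x|<1$$

*if and only if $N\beta\to\infty$ and $\beta/\log N\to0$.*

*Proof* By Corollary 5.1 we need only show that the limit forces $N\beta\to\infty$. Let $m_k$ be the $k$-th moment of $\rho/N$. From (2.1) with $u_i=y_i$, and (2.5) with $V=y^2$ and $m=2$,

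$$m_2=\frac{N-1}{4N}+\frac1{2\beta N},\qquad m_4\le3m_2^2 .$$

As above, the pointwise limit implies convergence in $L^1$. So the mass $p_N$ of $\rho/N$ outside $[-1,1]$ tends to $0$, and

$$m_2\le\tfrac14+o(1)+\sqrt{m_4p_N}=\tfrac14+o(1)+o(m_2).$$

Hence $\limsup m_2\le\frac14$, and $N\beta\to\infty$. ∎

The threshold can be seen at the centre of the trap, where $\Phi_N(0)=(N+1)/2$ by symmetry. If $\beta/\log N\to\theta\in(0,\infty)$, Proposition 5.1 gives

$$\frac{\rho(0)}N=\frac2\pi\sum_{k\in\mathbb Z}(-1)^{(N+1)k}e^{-2k^2/\theta}+o(1).$$

The central density thus has different limits along even and odd $N$.

## 6 A short survey of earlier work

Weak convergence of $\rho/N$ for every fixed $\beta>0$ is in Johansson [Joh]. For confining potentials on the line, the large deviation principle of [DLR] gives it whenever $N\beta\to\infty$. Weak convergence therefore does not detect the threshold (1.4).

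The closest earlier work on the pointwise limit is [BF] and its refinement by Desrosiers and Forrester [DF]; see also the review [F, §4.2]. For fixed even $\beta$, [DF] gives oscillatory corrections of orders $N^{-2k^2/\beta}$ in the Hermite and Laguerre cases. In the Hermite case the first has relative amplitude $2\Gamma(1+2/\beta)(\pi\varrho)^{-6/\beta}N^{-2/\beta}$. For large $\beta$ this agrees formally with the term $2q$ of (1.5). Such harmonics are also predicted by Haldane's harmonic fluid theory [H] and by the lattice approximation at strong coupling [SB]. Recent pointwise results for general fixed $\beta$ include those of Assiotis [As] and Nikeghbali [Ni] on the Sine and Airy limit processes.

Several other regimes of coupling have been studied. The case of bounded $N\beta$ is treated in [BP, NT], and mesoscopic fluctuations for $1/N\ll\beta\ll1$ in [DLP]. Dumitriu and Edelman [DE] let $\beta\to\infty$ at fixed $N$, and approximated the density by a sum of Gaussians centred at the polynomial zeros. Ameur, Marceca and Romero [AMR] found the scale $\beta\asymp\log N$ in the Gaussian ensemble for a different property, the uniform separation of the particles in a sample. Separation concerns relative positions, and does not decide whether the mean density oscillates. We have not found Corollaries 5.1 and 5.2, or Propositions 5.1 and 5.2, in the literature.

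Our methods draw on the following sources.

- Bounding the error in the Riccati equation by a second integration by parts, as in Lemma 2.1, follows Bourgade, Mody and Pain [BMP].
- The slowly varying translation of Section 3 comes from the Mermin-Wagner argument [M, FP].
- Proposition 4.1 is a Prüfer-type phase calculation for an inhomogeneous form of Stieltjes' equation.
- At fixed $\beta$, the central limit theorem contained in Proposition 4.2 is due to Gustavsson [G] for the Gaussian unitary ensemble, and to [BMP] for general $\beta$ and one-cut potentials.
- Stein's method was applied to linear statistics of (1.1) by Lambert, Ledoux and Webb [LLW].
- Log-concavity of individual eigenvalues and gaps has been used in [BKM, Jo].

Our results give no rate of convergence, and the pointwise statements concern the bulk only. For non-convex $V$ we have proved that $\beta=o(\log N)$ is sufficient, but not that it is necessary.

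## Appendix

Here we prove (4.5). No probability is involved.

**Proposition A.1** *The functions (4.4) are $C^1$ on the configurations with $y_j\in J_1$, and satisfy (4.5).*

*Proof* Put $M:=1/(H-G)$ and $z=y_j+i\eta$. Since

$$M=\frac{i\eta}{i\eta\big(H-\sum_{k\ne j}r_k\big)-1},$$

the integrand of (4.4) is smooth in $(y,\eta)$ up to $\eta=0$. When $T=\infty$, (4.2) and Cauchy's estimate show that the integrand and its first derivatives are $O(\eta^{-2})$, locally uniformly in $y$. We may therefore differentiate under the integral sign. Since $z$ moves with $y_j$, this gives

$$\sum_i\sigma_i\partial_iu_i=\frac2\pi\operatorname{Re}\int_0^T\mathcal D\,d\eta,\qquad\mathcal D:=\sum_i\frac{\sigma_i}{\sigma(z)}\big(r_i^2M+r_i^3M^2\big)+\sigma_j\frac\partial{\partial z}\frac{r_jM}{\sigma(z)} .$$

*Heights $\eta\ge\varepsilon$.* These occur only in the classical cases. We have $|M/\sigma|\le C/(N\eta)$ by (4.2), and $\sigma_i|r_i|^2\le C/\eta$. Also $|r_iM|\le1$, because $\operatorname{Im}(H-G)\ge1/\eta$. Using Cauchy's estimate for the last term of $\mathcal D$, we get $|\mathcal D|\le C\eta^{-2}$. This range contributes $O(1)$ to the divergence and $O(1/N)$ to $u_i$.

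*Heights $\eta\le\varepsilon$.* Here $\operatorname{Im}H\ge cN$ and $|H'|\le CN$. Put $d_i:=|y_i-y_j|$ and

$$n(\eta):=\eta^2\sum_i|r_i|^2=\sum_i\frac{\eta^2}{d_i^2+\eta^2}\ge1 .$$

Then $\operatorname{Im}(H-G)\ge cN+n/\eta$, so

$$|M|\le\frac\eta{n+cN\eta}.\tag{A.1}$$

In particular $|r_iM|\le(1+cN\eta)^{-1}$, which proves the first bound in (4.5).

For the second bound, write

$$\frac\partial{\partial z}\frac{r_jM}\sigma=-\frac1\sigma\Big(r_j^2M+r_jM^2\sum_ir_i^2+r_jM^2H'+r_jM\frac{\sigma'}\sigma\Big).$$

By (A.1) the first two terms in the bracket are $O(1/\eta)$ and the last two are $O(1)$. We have $|\sigma_i/\sigma(z)-1|\le C/|r_i|$ for every $i$. Furthermore $\sum_i|r_i|\le\sqrt{Nn}/\eta$, so (A.1) gives

$$|M|\sum_i|r_i|\le C\eta^{-1/2},\qquad|M|^2\sum_i|r_i|^2\le1 .$$

We may thus replace each ratio $\sigma_i/\sigma(z)$ by $1$ at the cost of an integrable error:

$$\mathcal D=M\sum_ir_i^2+M^2\sum_ir_i^2(r_i-r_j)+\frac M{\eta^2}+O(\eta^{-1/2}).\tag{A.2}$$

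It remains to show that the real part of each of the three terms has a bounded integral over $(0,\varepsilon)$.

For the first term,

$$\operatorname{Re}\Big(M\sum_ir_i^2\Big)=\frac d{d\eta}\arg(H-G)-\operatorname{Re}(MH').$$

The argument stays in $(0,\pi)$ and $|MH'|\le C$, so the integral is bounded.

For the second term, introduce $m(\eta):=\sum_i\eta^2/(d_i+\eta)^2$. Then $1\le m\le n$ and $m'=2\sum_i\eta d_i/(d_i+\eta)^3$. Since $|r_i-r_j|=d_i|r_i|/\eta$ and $|r_i|\le\sqrt2/(d_i+\eta)$,

$$\Big|M^2\sum_ir_i^2(r_i-r_j)\Big|\le\frac\eta{n^2}\sum_id_i|r_i|^3\le\sqrt2\,\frac{m'}{m^2}.$$

The integral of the right side is at most $\sqrt2$.

For the third term, let $f(z):=1/(G(z)-H(y_j))$. On the vertical line through $y_j$ we have $|f|\le\eta$, so

$$|M+f|=|H(z)-H(y_j)|\,|M|\,|f|\le C\eta^2 .$$

It is therefore enough to bound the integral of $|\operatorname{Re}f|/\eta^2$. The rational function $f$ is bounded in the upper half-plane and has positive imaginary part there. It satisfies $f(y_j)=0$ and $f'(y_j)=1$. With $\nu(s):=\pi^{-1}\operatorname{Im}f(y_j+s)\ge0$, its Nevanlinna representation reads

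$$f(y_j+i\eta)=\int\Big(\frac1{s-i\eta}-\frac1s\Big)\nu(s)\,ds,\qquad\int\frac{\nu(s)}{s^2}\,ds=1 .$$

Hence

$$\int_0^\infty\frac{|\operatorname{Re}f(y_j+i\eta)|}{\eta^2}\,d\eta\le\int\!\!\int_0^\infty\frac{\nu(s)}{|s|(s^2+\eta^2)}\,d\eta\,ds=\frac\pi2 .$$

Together with (A.2), these three bounds complete the proof. ∎

## References

[AMR] Y. Ameur, F. Marceca and J. L. Romero, Gaussian beta ensembles: the perfect freezing transition and its characterization in terms of Beurling-Landau densities, arXiv:2205.15054.

[As] T. Assiotis, BKT transition for Sine$_\beta$, arXiv:2610.13484.

[BF] T. H. Baker and P. J. Forrester, The Calogero-Sutherland model and generalized classical polynomials, *Commun. Math. Phys.* 188 (1997).

[BKM] J. Baslingker, M. Krishnapur and M. Madiman, Log-concavity in one-dimensional Coulomb gases and related ensembles, arXiv:2412.15116.

[BL] H. J. Brascamp and E. H. Lieb, On extensions of the Brunn-Minkowski and Prékopa-Leindler theorems, *J. Funct. Anal.* 22 (1976).

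[BMP] P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, *Commun. Math. Phys.* 390 (2022).

[BP] F. Benaych-Georges and S. Péché, Poisson statistics for matrix ensembles at large temperature, arXiv:1506.03494.

[CS] M. Cule and R. Samworth, Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density, *Electron. J. Stat.* 4 (2010).

[DE] I. Dumitriu and A. Edelman, Eigenvalues of Hermite and Laguerre ensembles: large beta asymptotics, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005).

[DF] P. Desrosiers and P. J. Forrester, Hermite and Laguerre $\beta$-ensembles: asymptotic corrections to the eigenvalue density, *Nucl. Phys. B* 743 (2006).

[DKM] P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin, New results on the equilibrium measure for logarithmic potentials in the presence of an external field, *J. Approx. Theory* 95 (1998).

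[DLP] C. Dworaczek Guera, G. Lambert and L. Peilen, Mesoscopic transition for $\beta$-ensembles at intermediary temperature, arXiv:2609.25301.

[DLR] P. Dupuis, V. Laschos and K. Ramanan, Large deviations for configurations generated by Gibbs distributions with energy functionals consisting of singular interaction and weakly confining potentials, *Electron. J. Probab.* 25 (2020).

[F] P. J. Forrester, Dualities in random matrix theory, arXiv:2501.07144.

[FP] J. Fröhlich and C. Pfister, On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems, *Commun. Math. Phys.* 81 (1981).

[G] J. Gustavsson, Gaussian fluctuations of eigenvalues in the GUE, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005).

[H] F. D. M. Haldane, Effective harmonic-fluid approach to low-energy properties of one-dimensional quantum fluids, *Phys. Rev. Lett.* 47 (1981).

[Jo] S. G. G. Johnston, Log-concavity and concentration bounds for $\beta$-ensemble gaps, arXiv:2601.04869.

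[Joh] K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, *Duke Math. J.* 91 (1998).

[LLW] G. Lambert, M. Ledoux and C. Webb, Quantitative normal approximation of linear statistics of $\beta$-ensembles, *Ann. Probab.* 47 (2019).

[M] N. D. Mermin, Crystalline order in two dimensions, *Phys. Rev.* 176 (1968).

[Ni] A. Nikeghbali, Independent random variables, individual eigenvalues and spacings in beta ensembles, arXiv:2612.45702.

[NT] F. Nakano and K. D. Trinh, Poisson statistics for beta ensembles on the real line at high temperature, arXiv:1910.00766.

[SB] D. Sen and R. K. Bhaduri, Density-density correlations in a Luttinger liquid: lattice approximation in the Calogero-Sutherland model, *Can. J. Phys.* 77 (1999).

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th edition, American Mathematical Society, 1975.
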